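\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\e}{\epsilon}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\fm}{\mathfrak m}
\newcommand{\bc}{\mathbf c}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\allowdisplaybreaks

\begin{document}

\title[Clustered Boundary Layers for Lane-Emden Systems]{Clustered Boundary Layers for supercritical Lane-Emden Systems along the whole critical hyperbola}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study positive solutions of
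\[
-\Delta u_1=u_2^p,\quad -\Delta u_2=u_1^q\quad\text{in }D,\qquad u_1=u_2=0\quad\text{on }\partial D,
\]
in rotationally invariant domains $D\subset\R^N$. The pair $(p,q)$ approaches from below a point $(p_0,q_0)$, $p_0\le q_0$, of the critical hyperbola of dimension $n=N-k$, where $1\le k\le N-3$. For $p_0$ above a threshold $p_n\geq1$, Guo, Liu and Peng constructed solutions with one $k$-dimensional layer at each of several non-degenerate critical orbits of $\partial D$.

We construct boundary layers for every point of the hyperbola, including $p_0\le1$, and we allow degenerate critical orbits. We also show that any prescribed number of positive layers can collapse onto one orbit of maximum or saddle type. In that case the number of positive solutions tends to infinity as $(p,q)\to(p_0,q_0)$. The width of each layer and its distance to the boundary are determined to leading order. The width has a logarithmic factor when $p_0=\frac n{n-2}$.
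\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Backgrounds}
Consider the Lane-Emden system
\begin{equation}\label{eq1}
\begin{cases}
-\Delta u_1=u_2^{p},\quad -\Delta u_2=u_1^{q},\quad u_1,u_2>0&\text{in }D,\\
u_1=u_2=0&\text{on }\partial D,
\end{cases}
\end{equation}
in a smooth bounded domain $D\subset\R^N$. Its solvability depends on the position of $(p,q)$ relative to the hyperbola $\frac1{p+1}+\frac1{q+1}=\frac{N-2}N$. Below this curve there is a solution whenever $pq\ne1$. On or above it there is none in a star-shaped domain. We refer to the survey \cite{BST} for these facts. Blow-up near the hyperbola was analyzed by Choi and Kim \cite{CK}, whose results on least energy solutions include exponents smaller than one, and by Kim and Moon \cite{KM}. Kim and Pistoia \cite{KP} constructed interior bubbles for $1<p<\frac{N-1}{N-2}$, using the non-degeneracy theorem of \cite{FKP}.

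Above the hyperbola, solutions may concentrate on sets of positive dimension. For the single equation, del Pino, Musso and Pacard \cite{DMP} found concentration along boundary geodesics. Ackermann, Clapp and Pistoia \cite{ACP} found layers along $k$-dimensional orbits in the boundary of a symmetric domain. Solutions with several layers collapsing onto one orbit appear in \cite{ACP,KP1,KP2}, and they change sign. Guo, Liu and Peng \cite{GLP} extended the construction of layers at distinct orbits to \eqref{eq1}. Their theorem, recalled below, is the closest earlier result. Alarc\'on, Faya and Rey \cite{AFR} proved analogues of the results of \cite{ACP} for the operator $\Delta(a\Delta\,\cdot)$, a problem related to the case $p=1$.

Positive bubbles attract each other, and they can cluster where a coefficient of the equation pushes them apart. This mechanism is known for a planar anisotropic equation with exponential nonlinearity \cite{WYZ}, for the Nirenberg problem on half spheres \cite{AB}, and at interior points for almost critical equations with a potential \cite{BE}. We show that it also produces clusters of boundary layers for \eqref{eq1}.

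\subsection{Setting and assumptions}
We use the geometric setting of \cite{ACP,GLP}. Let $k_1,\dots,k_m$ be positive integers with sum $k\le N-3$, and put $n=N-k$. Let $\Omega\subset\R^n$ be a smooth bounded domain with $\overline\Omega\subset\{x^1>0,\dots,x^m>0\}$, and set
\begin{equation}\label{D}
D=\{(y^1,\dots,y^m,z)\in\R^{k_1+1}\times\dots\times\R^{k_m+1}\times\R^{n-m}:(|y^1|,\dots,|y^m|,z)\in\Omega\}.
\end{equation}
For a function $v$ on $\Omega$ write $\widetilde v(y^1,\dots,y^m,z)=v(|y^1|,\dots,|y^m|,z)$. The pair $(\widetilde v_1,\widetilde v_2)$ solves \eqref{eq1} exactly when
\begin{equation}\label{eqv}
\begin{cases}
-\dv(a\nabla v_1)=a\,v_2^{p},\quad -\dv(a\nabla v_2)=a\,v_1^{q},\quad v_1,v_2>0&\text{in }\Omega,\\
v_1=v_2=0&\text{on }\partial\Omega,
\end{cases}
\end{equation}
with $a(x)=(x^1)^{k_1}\cdots(x^m)^{k_m}$.

We study \eqref{eqv} for any smooth bounded domain $\Omega\subset\R^n$, $n\ge3$, and any $a\in C^2(\overline\Omega)$ that is positive on $\overline\Omega$. On the limit exponents we assume only
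\begin{equation}\label{hyp}
\frac1{p_0+1}+\frac1{q_0+1}=\frac{n-2}n,\qquad \frac2{n-2}<p_0\le q_0 .
\end{equation}
Up to exchanging the components, this is the whole hyperbola. We take
\begin{equation}\label{pq}
p=p_0-\alpha\e,\qquad q=q_0-\beta\e,\qquad \sigma:=\frac{n\alpha}{(p_0+1)^2}+\frac{n\beta}{(q_0+1)^2}>0,
\end{equation}
with $\alpha,\beta\in\R$. Then $\frac n{p+1}+\frac n{q+1}=n-2+\sigma\e+O(\e^2)$. So for small $\e>0$ the pair $(p,q)$ is subcritical in dimension $n$ and supercritical in dimension $N$.

Let $\nu$ be the inward unit normal of $\partial\Omega$, and let $\nabla'a$ be the gradient of $a|_{\partial\Omega}$. A nonempty relatively open set $\Sigma\subset\partial\Omega$ is \emph{admissible} if
\[
\partial_\nu a>0\ \text{ on }\overline\Sigma,\qquad \nabla'a\ne0\ \text{ on the relative boundary }\partial\Sigma .
\]
We say that $\Sigma$ is
\begin{itemize}
\item of \emph{minimum type} if $\min_{\overline\Sigma}a$ is not attained on $\partial\Sigma$;
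\item of \emph{maximum type} if $\max_{\overline\Sigma}a$ is not attained on $\partial\Sigma$;
\item of \emph{saddle type} if $\Sigma=\varphi(B^{n_1}\times B^{n_2})$ and
\[
a(\varphi(x',0))<a(\varphi(0,0))<a(\varphi(0,x''))\qquad\text{for }0<|x'|\le1,\ 0<|x''|\le1 .
\]
Here $B^{n_1},B^{n_2}$ are open unit balls with $n_1,n_2\geq1$ and $n_1+n_2=n-1$, and $\varphi$ is a $C^1$ diffeomorphism from a neighborhood of $\overline{B^{n_1}\times B^{n_2}}$ onto an open subset of $\partial\Omega$.
\end{itemize}
We consider admissible sets $\Sigma_1,\dots,\Sigma_\kappa$ satisfying one of two conditions.

\smallskip
\noindent{\bf (A)} Each $\Sigma_i$ is of one of the three types. For $i\ne j$, either $\overline\Sigma_i\cap\overline\Sigma_j=\emptyset$, or $\Sigma_i=\Sigma_j$ and this set is of maximum or saddle type.

\smallskip
\noindent{\bf (B)} The sets $\overline\Sigma_i$ are pairwise disjoint, and the vector field $\nabla'a$ has nonzero total index (degree) in each $\Sigma_i$.

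\smallskip
Under {\bf (A)}, a set of maximum or saddle type may be repeated any number of times.

\subsection{Main results}
Let $(U,V)$ be the positive, radially decreasing ground state of
\[
-\Delta U=V^{p_0},\qquad-\Delta V=U^{q_0}\qquad\text{in }\R^n
\]
with $U(0)=1$; see \cite{Lions,HV}. Put
\[
U_{\xi,\delta}=\delta^{-\frac n{q_0+1}}U\Big(\frac{\cdot-\xi}\delta\Big),\quad
V_{\xi,\delta}=\delta^{-\frac n{p_0+1}}V\Big(\frac{\cdot-\xi}\delta\Big),\quad
A_1=\int_{\R^n}U^{q_0+1}=\int_{\R^n}V^{p_0+1}.
\]
Let $\frac1{p^*}=\frac1{q_0+1}+\frac1n$, $\frac1{q^*}=\frac1{p_0+1}+\frac1n$ and $\gamma=\min\{n-2,(n-2)p_0-2\}>0$. Define
\begin{equation}\label{rates}
\delta_\e=\begin{cases}\e^{1+\frac1\gamma}&\text{if }p_0\ne\frac n{n-2},\\[1mm]
\e^{\frac{n-1}{n-2}}|\log\e|^{-\frac1{n-2}}&\text{if }p_0=\frac n{n-2},\end{cases}
\qquad t_*(\xi)=\frac{n\sigma\,a(\xi)}{2\,\partial_\nu a(\xi)},\qquad
\lambda_*=\Big(\frac{\sigma A_1}{\gamma c_*}\Big)^{\frac1\gamma},
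\end{equation}
where $c_*=c_*(n,p_0)>0$ is given in \eqref{cstar}.

\begin{Thm}\label{th1}
Let $n\geq3$, assume \eqref{hyp} and \eqref{pq}, and let $\Sigma_1,\dots,\Sigma_\kappa$ be admissible sets satisfying {\bf (A)} or {\bf (B)}. For every sufficiently small $\e>0$, problem \eqref{eqv} has a classical solution such that, as $\e\to0$,
\begin{equation}\label{form}
v_{1,\e}=\sum_{i=1}^\kappa U_{\xi_{i,\e},\delta_{i,\e}}+o(1)\ \text{ in }W^{1,p^*}(\Omega),\qquad
v_{2,\e}=\sum_{i=1}^\kappa V_{\xi_{i,\e},\delta_{i,\e}}+o(1)\ \text{ in }W^{1,q^*}(\Omega).
\end{equation}
Here $\xi_{i,\e}=\xi_i+\e t_i\nu(\xi_i)$ and $\delta_{i,\e}=\Lambda_i\delta_\e$. The parameters $\xi_i\in\Sigma_i$ and $\Lambda_i,t_i>0$ depend on $\e$ and satisfy
\begin{equation}\label{loc}
\nabla'a(\xi_i)\to0,\qquad t_i-t_*(\xi_i)\to0,\qquad \frac{\Lambda_i}{t_i}\to\lambda_*,\qquad\frac{|\xi_i-\xi_j|}\e\to\infty\quad(i\ne j).
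\end{equation}
\end{Thm}

Consider a non-degenerate critical point of $a|_{\partial\Omega}$ at which $\partial_\nu a>0$. By Taylor's formula in coordinates that diagonalize the Hessian, it has an admissible neighborhood of one of the three types containing no other critical point. This gives the following special case.

\begin{Cor}\label{cor}
Assume \eqref{hyp} and \eqref{pq}. Let $\tilde\xi_1,\dots,\tilde\xi_\ell$ be distinct non-degenerate critical points of $a|_{\partial\Omega}$ with $\partial_\nu a(\tilde\xi_j)>0$. Let $\kappa_1,\dots,\kappa_\ell$ be positive integers, with $\kappa_j=1$ if $\tilde\xi_j$ is a local minimum. Then for small $\e$ problem \eqref{eqv} has a solution of the form \eqref{form}, with $\kappa=\sum_j\kappa_j$, in which exactly $\kappa_j$ of the points $\xi_{i,\e}$ converge to $\tilde\xi_j$.
\end{Cor}

\begin{Rem}
Theorem 1.1 of \cite{GLP} is the case $\kappa_1=\dots=\kappa_\ell=1$ of Corollary \ref{cor}, under the additional assumption
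\[
p_n:=\max\Big\{1,\frac{3+\sqrt{4n+1}}{2(n-2)}\Big\}<p_0<q_0 .
\]
Its statement gives the width $\e^{\frac{n-1}{n-2}}$, which equals $\delta_\e$ only for $p_0>\frac n{n-2}$. The width $\e^{1+1/\gamma}$ for $p_0<\frac n{n-2}$ appears in Section 2 of that paper. The case $p_0=\frac n{n-2}$ is not worked out there. We use no estimate from \cite{GLP}.
\end{Rem}

\begin{Rem}
If $p=q$, testing the difference of the equations with $v_1-v_2$ gives $v_1=v_2$. So Theorem \ref{th1} also yields clusters of positive layers for the single equation of \cite{ACP}, which to our knowledge are new as well. We do not determine the diameter of a cluster beyond \eqref{loc}, and we do not treat sign-changing solutions.
\end{Rem}

For the original problem we obtain a result whose last two parts need no assumption on critical points.

\begin{Thm}\label{th2}
Let $D$ be as in \eqref{D}, let $a=(x^1)^{k_1}\cdots(x^m)^{k_m}$, and assume \eqref{hyp} and \eqref{pq}.
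\begin{enumerate}
\item[(i)] Under {\bf (A)} or {\bf (B)}, problem \eqref{eq1} has for small $\e$ a solution
\[
(u_{1,\e},u_{2,\e})=\sum_{i=1}^\kappa\big(\widetilde U_{\xi_{i,\e},\delta_{i,\e}},\widetilde V_{\xi_{i,\e},\delta_{i,\e}}\big)+o(1)\quad\text{in }W^{1,p^*}(D)\times W^{1,q^*}(D),
\]
with parameters as in Theorem \ref{th1}.
\item[(ii)] For every $\Omega$ there is such a solution with $\kappa=1$.
\item[(iii)] If $\R^n\setminus\overline\Omega$ has a bounded component, there is such a solution for each fixed $\kappa$ and all small $\e$. Hence the number of solutions of \eqref{eq1} tends to infinity as $\e\to0$. The same holds whenever there is an admissible set of maximum or saddle type.
\end{enumerate}
\end{Thm}

The proof has to overcome two difficulties. First, for $p<1$ the map $v\mapsto |v|^{p-1}v$ is not differentiable between the natural Lebesgue spaces. We eliminate the second component and measure the first in a weighted supremum norm. The weight is chosen so that a small change of the first component causes a small \emph{relative} change of the second, up to the boundary. The power $v^p$ is then harmless for every $p>0$.

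Second, for $p_0<\frac n{n-2}$ the interaction of nearby bubbles is in general not a sum of two-body terms. We do not expand it. A reflection argument shows that the outermost bubbles of a group of diameter $O(\e)$ are pulled inwards. This keeps the reduced gradient away from zero near collisions, and that suffices for a linking argument.

Several tools are borrowed. The dual functional is classical \cite{BST}. Reductions in weighted supremum norms are as in \cite{DFM}. Local Pohozaev identities were used to solve reduced problems in \cite{PWY}. The localized deformation is in the spirit of \cite{CZR,BT}. The parametrization of the centers comes from \cite{ACP,GLP}.

Section 2 contains the estimates for the projected bubbles, and Section 3 the functional setting. The reduction is carried out in Section 4, and the theorems are proved in Section 5. The two appendices expand the reduced energy and its gradient.

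\section{Projection of the bubbles}

We use two known results, both valid in the whole range \eqref{hyp}.

\begin{Lem}[{\cite[Theorem 2]{HV}}]\label{asym}
As $r\to\infty$, $r^{n-2}V(r)\to b>0$. The function $r^\gamma U(r)$ has a finite positive limit if $p_0\ne\frac n{n-2}$, and $r^{n-2}U(r)/\log r$ has one if $p_0=\frac n{n-2}$.
\end{Lem}

\begin{Lem}[\cite{FKP}]\label{nondeg}
Every solution of $-\Delta\Psi=p_0V^{p_0-1}\Phi$, $-\Delta\Phi=q_0U^{q_0-1}\Psi$ in $\R^n$ that tends to zero at infinity is a linear combination of
\[
(\Psi^0,\Phi^0)=\Big(y\cdot\nabla U+\frac{nU}{q_0+1},\,y\cdot\nabla V+\frac{nV}{p_0+1}\Big),\qquad(\Psi^l,\Phi^l)=(\partial_lU,\partial_lV),\quad 1\le l\le n.
\]
\end{Lem}

Let $\Gamma$ be the fundamental solution of $-\Delta$. By Liouville's theorem, $U=\Gamma*V^{p_0}$ and $V=\Gamma*U^{q_0}$. Since $r^{n-1}|U'|$ increases, $U(r)=\int_r^\infty|U'|\ge r|U'(r)|/(n-2)$. The same holds for $V$. Hence
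\begin{equation}\label{kerbd}
|\Psi^l|\le CU,\qquad|\Phi^l|\le CV,\qquad 0\le l\le n.
\end{equation}
By \eqref{hyp}, $q_0\gamma=n+2p_0+2$ if $p_0\le\frac n{n-2}$, and $q_0\gamma=q_0(n-2)\geq n+2$ otherwise. So we can fix $\theta$ with
\[
0<\theta<\gamma,\qquad q_0\theta>n+1.
\]

\subsection{Rescaling and the Green function}
Write $\delta=\delta_\e$ and $L=\e/\delta$, so that $L\to\infty$. Set $\iota=1$ if $p_0<\frac n{n-2}$ and $\iota=0$ otherwise. Lemma \ref{asym} and \eqref{rates} give, for fixed $r>0$,
\begin{gather}
U(rL)=O(\e),\qquad U(M_\e L)=o(\e)\ \text{ if }M_\e\to\infty,\label{L1}\\
L^{2-(n-2)p_0}=(\iota+o(1))\e,\qquad L^{2-n}\int_{B(0,rL)}V^{p_0}=O(\e).\label{L2}
\end{gather}
If $\iota=0$, then more precisely
\begin{equation}\label{L3}
L^{2-n}\int_{B(0,rL)}V^{p_0}=(A_2+o(1))\e,\qquad
A_2=\begin{cases}\int_{\R^n}V^{p_0}&\text{if }p_0>\frac n{n-2},\\[1mm]
\frac{b^{p_0}|\mathbb S^{n-1}|}{n-2}&\text{if }p_0=\frac n{n-2}.\end{cases}
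\end{equation}

Fix a large $R>2$. The configuration space is
\[
\mathcal P_\e=\big\{\Xi=(\xi_i,\Lambda_i,t_i)_{i=1}^\kappa\in\big(\partial\Omega\times(R^{-1},R)^2\big)^\kappa:\ |\xi_i-\xi_j|>\e/2\ \text{ for }i\ne j\big\}.
\]
Unless a sequence is specified, all estimates are uniform for $\Xi\in\mathcal P_\e$ and small $\e$. Put
\begin{gather*}
\Omega_\e=\Omega/\delta,\qquad a_\e(y)=a(\delta y),\qquad d(y)=\dist(y,\partial\Omega_\e),\qquad y_i=\xi_{i,\e}/\delta,\\
\rho_i(y)=1+|y-y_i|,\qquad U_i=U_{y_i,\Lambda_i},\qquad V_i=V_{y_i,\Lambda_i}.
\end{gather*}
Then $d(y_i)=t_iL$ and $|y_i-y_j|\ge|\xi_i-\xi_j|/(2\delta)\geq L/4$. With $\varrho=1/(100R)$, the balls $B(y_i,8\varrho L)$ are disjoint and lie in $\Omega_\e$. Let $B_i=B(y_i,2\varrho L)$. Since $\rho_i\le C/\delta$ in $\Omega_\e$ and $\delta^\e\to1$, we have
\begin{equation}\label{powers}
L^{O(\e)},\ \rho_i^{O(\e)},\ U_i^{O(\e)},\ V_i^{O(\e)}=1+o(1)\qquad\text{uniformly in }\Omega_\e.
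\end{equation}
We use this without comment to replace $(p,q)$ by $(p_0,q_0)$ in pointwise bounds.

Call a sequence $\e\to0$, $\Xi\in\mathcal P_\e$ \emph{convergent} if $\Xi$ converges and each $(y_j-y_i)/L$ either converges or tends to infinity. Every sequence has a convergent subsequence. In limit formulas, $\xi_i,\Lambda_i,t_i$ denote the limits. Given $i$, let $\mathcal C_i$ be the set of $j$ for which $z_j=\lim(y_j-y_i)/L$ is finite. In particular $z_i=0$. The domains $(\Omega_\e-y_i)/L$ converge to the half-space
\[
\HH=\{z:z\cdot\nu(\xi_i)>-t_i\}.
\]
Its Green function is $G_\HH(z,w)=\Gamma(z-w)-\Gamma(z-\bar w)$, where $\bar w$ is the mirror image of $w$ in $\partial\HH$.

Let $Kg=\int_{\Omega_\e}K(\cdot,z)g(z)\,dz$ be the solution $w$ of $-\dv(a_\e\nabla w)=a_\e g$ in $\Omega_\e$ with $w=0$ on $\partial\Omega_\e$. The operator $K$ is symmetric with respect to $a_\e\,dy$. Let $G$ be the Dirichlet Green function of $-\Delta$ in $\Omega_\e$, extended by zero. We write $\asymp$ for two-sided bounds with uniform constants.

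\begin{Lem}\label{green}
For $y,z\in\Omega_\e$,
\begin{gather}
K(y,z)\asymp|y-z|^{2-n}\min\Big\{1,\frac{d(y)d(z)}{|y-z|^2}\Big\},\qquad|\nabla_yK(y,z)|\le C|y-z|^{1-n},\label{K1}\\
|K(y,z)-G(y,z)|\le C\delta|y-z|^{3-n},\qquad0\le\Gamma(y-z)-G(y,z)\le Cd(z)^{2-n}.\label{K2}
\end{gather}
The last bound holds for all $y\in\R^n$. Along a convergent sequence,
\begin{equation}\label{K3}
\Gamma(z-w)-L^{n-2}G(y_i+Lz,y_i+Lw)\to\Gamma(z-\bar w)
\end{equation}
locally uniformly in $\HH\times\HH$. Moreover, $L^{n-2}K(y_i+Lz,y_i+Lw)\to G_\HH(z,w)$ locally uniformly off the diagonal.
\end{Lem}

\begin{proof}
By scaling, it suffices to prove \eqref{K1} and \eqref{K2} in the fixed domain $\Omega$, with $\delta=1$. There the two-sided bound for the Laplacian is classical \cite{GW,Zhao}. By \cite{HS}, the Green function of $\Delta+\nabla\log a\cdot\nabla$, whose coefficients are H\"older continuous, is comparable to that of the Laplacian. The gradient bound is in \cite[Theorem 3.3]{GW}.

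Next, $K(y,z)=\sqrt{a(z)/a(y)}\,\widehat G(y,z)$, where $\widehat G$ is the Green function of $-\Delta+\Delta\sqrt a/\sqrt a$. This potential is bounded, so the resolvent identity gives
\[
|\widehat G-G|(y,z)\le C\int_\Omega|y-w|^{2-n}|w-z|^{2-n}dw\le C|y-z|^{3-n}.
\]
Since $a$ is Lipschitz, the first bound in \eqref{K2} follows. The second is the maximum principle.

The difference of the two sides of \eqref{K3} is harmonic in $z\in(\Omega_\e-y_i)/L$. Its boundary values $\Gamma(z-w)-\Gamma(z-\bar w)$ tend to zero uniformly. This proves \eqref{K3}, and the last assertion follows from \eqref{K2}.
\end{proof}

\subsection{Projection for all $p_0>\frac2{n-2}$}
Fix a radial $\chi\in C_c^\infty(B(0,2\varrho))$ with $0\le\chi\le1$ and $\chi=1$ on $B(0,\varrho)$. Set
\[
\chi_i=\chi\Big(\frac{\cdot-y_i}L\Big),\quad f_i=\chi_iU_i^{q_0},\quad PV_i=\int G(\cdot,z)f_i(z)\,dz,\quad W_i=Kf_i,\quad W=\sum_{i=1}^\kappa W_i .
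\]
Let $\omega=\sum_i\rho_i^{-\theta}$ and $\fm_i=\int_{\R^n}U_i^{q_0}$. Since $V=\Gamma*U^{q_0}$, we have $\fm_i\Gamma(z)=b\Lambda_i^{n/(q_0+1)}|z|^{2-n}$.

\begin{Lem}\label{proj}
In $\Omega_\e$ we have
\begin{gather}
K(\omega^q)\le CW,\qquad 0<W_i\le CV_i,\label{W1}\\
|W_i-PV_i|\le C\delta\rho_iV_i,\qquad 0\le V_i-PV_i\le CL^{2-n},\label{W2}
\end{gather}
and the last bound holds in $\R^n$. In $B_i$ we have
\begin{equation}\label{W3}
W\asymp V_i,\qquad|W-V_i|\le C\big(\e+(\rho_i/L)^{n-2}\big)V_i .
\end{equation}
Along a convergent sequence,
\begin{equation}\label{W4}
L^{n-2}(V_i-PV_i)(y_i+Lz)\to\fm_i\Gamma\big(z+2t_i\nu(\xi_i)\big)\quad\text{locally uniformly in }\HH.
\end{equation}
\end{Lem}

\begin{proof}
Let $g_i=\min\{\rho_i^{2-n},L\,d\,\rho_i^{-n}\}$. For $z\in B(y_i,1)$ we have $f_i(z)\geq c$, $d(z)\ge cL$ and $|y-z|\le\rho_i(y)$. So \eqref{K1} gives $W_i\ge cg_i$.

We claim that $K(\rho_i^{-s})\le Cg_i$ for $s=q_0\theta>n+1$. The bound by $C\rho_i^{2-n}$ follows from $K\le C\Gamma$ and $s>n$. For the other bound, put $\rho=\rho_i(y)$ and split the integral.
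\begin{itemize}
\item Where $|z-y|\ge\rho/2$, use $K(y,z)\le Cd(y)d(z)\rho^{-n}$ and $d(z)\le CL\rho_i(z)$. Since $\rho_i^{1-s}$ is integrable, this part is at most $CLd(y)\rho^{-n}$.
\item Where $|z-y|<\rho/2$, we have $\rho_i(z)\ge\rho/2$. Also $K(y,z)\le Cd(y)|y-z|^{1-n}$, by \eqref{K1} and $d(z)\le d(y)+|y-z|$. This part is at most $Cd(y)\rho^{1-s}\le Cd(y)\rho^{-n}$.
\end{itemize}
This proves the claim. Since $f_i\le C\rho_i^{-s}$ and $\omega^q\le C\sum_j\rho_j^{-s}$, we get $W_i\asymp g_i$ and \eqref{W1}.

By \eqref{K2}, $|W_i-PV_i|\le C\delta\int|\cdot-z|^{3-n}\rho_i^{-s}dz\le C\delta\rho_i^{3-n}$. Also
\[
V_i-PV_i=\Gamma*\big((1-\chi_i)U_i^{q_0}\big)+\int\big(\Gamma(\cdot-z)-G(\cdot,z)\big)f_i(z)\,dz .
\]
By Newton's theorem the first term is largest at $y_i$, where it is $o(L^{2-n})$. Applying \eqref{K2} and \eqref{K3} to the second term gives \eqref{W2} and \eqref{W4}. Finally, in $B_i$ we have $g_i\asymp V_i$, $\delta\rho_i\le C\e$, and $W_j\le CL^{2-n}$ for $j\ne i$. This gives \eqref{W3}.
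\end{proof}

\section{Function Spaces and Problem Setting}

Let $X=C(\overline\Omega_\e)$ with the norm $\|\psi\|_*=\sup|\psi|/\omega$. The approximate solution is
\[
\bar u=\sum_{i=1}^\kappa f_i^{1/q}.
\]
It satisfies $0\le\bar u\le C\sum_jU_j\le C\omega$ and $K(\bar u^q)=W$. For $u\in X$ near $\bar u$ we write
\[
f=|u|^{q-1}u,\qquad v=Kf,\qquad T(u)=K(v^p).
\]

\begin{Lem}\label{T}
There are $r_0,\vartheta>0$ such that $T$ is a $C^1$ map from $\{\|u-\bar u\|_*<r_0\}$ into $X$. On this ball,
\begin{gather}
|v-W|\le C\|u-\bar u\|_*W\le\tfrac12W,\label{T1}\\
0<T(u)\le C\sum_jU_j,\qquad|T'(u)\psi|\le C\|\psi\|_*\sum_jU_j\qquad\text{in }\Omega_\e,\label{T2}
\end{gather}
and $\|T'(u)-T'(\bar u)\|\le C\|u-\bar u\|_*^\vartheta$. Here $T'(u)\psi=pq\,K\big(v^{p-1}K(|u|^{q-1}\psi)\big)$.
\end{Lem}

\begin{proof}
We write $T$ as a composition of four maps.

The first is $u\mapsto f/\omega^q=|u/\omega|^{q-1}u/\omega$, from $X$ to $L^\infty$. Since $q_0>1$, it is $C^{1,\vartheta}$ on bounded sets, uniformly in $\e$, with $\vartheta=\min\{1,(q_0-1)/2\}$.

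The second is the linear map $g\mapsto K(\omega^qg)/W$. It is uniformly bounded on $L^\infty$ by \eqref{W1}. This gives \eqref{T1} for small $r_0$.

The third is $g\mapsto g^p$. It acts on functions with values in $[\frac12,\frac32]$, so it is smooth with uniform bounds.

The fourth is the linear map $g\mapsto K(W^pg)$. It satisfies
\[
|K(W^pg)|\le C\|g\|_\infty\sum_j\Gamma*V_j^{p_0}=C\|g\|_\infty\sum_jU_j .
\]
The chain rule completes the proof.
\end{proof}

If $u=T(u)$, then $u,v>0$ in $\Omega_\e$, and by elliptic regularity
\begin{equation}\label{back}
v_1(x)=\delta^{-\frac{2(p+1)}{pq-1}}u(x/\delta),\qquad v_2(x)=\delta^{-\frac{2(q+1)}{pq-1}}v(x/\delta)
\end{equation}
is a classical solution of \eqref{eqv}. The equation $u=T(u)$ is variational. Indeed, let
\[
I_\e(u)=\frac q{q+1}\int_{\Omega_\e}a_\e|u|^{q+1}-\frac1{p+1}\int_{\Omega_\e}a_\e v^{p+1}.
\]
The symmetry of $K$ gives
\begin{equation}\label{dI}
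I_\e'(u)\psi=\int_{\Omega_\e}a_\e\,(u-T(u))\,q|u|^{q-1}\psi .
\end{equation}

The functions $U,\Psi^0,\dots,\Psi^n$ are linearly independent on $B(0,1)$, by parity and evaluation at the origin. So there are $Z^0,\dots,Z^n\in C_c^\infty(B(0,1))$ with
\begin{equation}\label{Z}
\int U^{q_0}Z^l=0,\qquad\int U^{q_0-1}\Psi^jZ^l=\mathbf 1_{\{j=l\}},\qquad0\le j,l\le n.
\end{equation}
Let $Z_i^l=Z^l((\cdot-y_i)/\Lambda_i)$. For $\bc=(c_i^l)\in\R^{\kappa(n+1)}$ put $\zeta_i=\sum_lc_i^lZ_i^l$ and
\[
\mathcal S(u,\bc)=\Big(u-T(u)-\sum_i\zeta_i,\ \Big(\int a_\e fZ_i^l\Big)_{i,l}\Big)\in X\times\R^{\kappa(n+1)}.
\]
We first solve $\mathcal S(u,\bc)=0$ for each $\Xi$, and then choose $\Xi$ so that $\bc=0$.

\section{Finite-dimensional reduction}

\subsection{Linear Problem}
Let $\mathcal L=\mathcal S'(\bar u,0)$, that is,
\[
\mathcal L(\psi,\bc)=\Big(\psi-T'(\bar u)\psi-\sum_i\zeta_i,\ \Big(q\int a_\e\bar u^{q-1}\psi Z_i^l\Big)_{i,l}\Big).
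\]

\begin{Prop}\label{lin}
For small $\e$ and all $\Xi\in\mathcal P_\e$, the operator $\mathcal L$ is invertible on $X\times\R^{\kappa(n+1)}$, and $\|\mathcal L^{-1}\|\le C$.
\end{Prop}

\begin{proof}
The operator $\mathcal L$ is a compact perturbation of the identity, so an a priori bound suffices. Suppose that $\|\psi\|_*+|\bc|=1$ and $\mathcal L(\psi,\bc)\to0$ along a convergent sequence. Put $\phi=K(q\bar u^{q-1}\psi)$ and $w=K(pW^{p-1}\phi)=T'(\bar u)\psi$. Then
\begin{equation}\label{linbd}
|\phi|\le CW,\qquad|w|\le C\sum_jU_j,\qquad\Big\|\psi-w-\sum_j\zeta_j\Big\|_*\to0 .
\end{equation}
Fix $i$ and translate $y_i$ to the origin. After a dilation we may assume $\Lambda_i\to1$. Locally uniformly, $\bar u\to U$, $W\to V$, $\nabla a_\e\to0$, and $U_j\to0$ for $j\ne i$. By elliptic estimates, a subsequence of $(\psi,w,\phi,\zeta_i)$ converges locally uniformly. The limit satisfies $\psi_\infty=w_\infty+\zeta_\infty$ and
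\[
-\Delta w_\infty=p_0V^{p_0-1}\phi_\infty,\quad-\Delta\phi_\infty=q_0U^{q_0-1}\psi_\infty,\quad|w_\infty|\le CU,\quad|\phi_\infty|\le CV .
\]
By Liouville's theorem, $w_\infty,\phi_\infty,\Psi^l,\Phi^l$ are the Newtonian potentials of the right-hand sides of their equations. Fubini's theorem, justified by \eqref{kerbd}, gives
\[
q_0\int U^{q_0-1}\Psi^lw_\infty=p_0\int V^{p_0-1}\Phi^l\phi_\infty=q_0\int U^{q_0-1}\Psi^l\psi_\infty .
\]
So $\int U^{q_0-1}\Psi^l\zeta_\infty=0$ for all $l$, and $c_i^l\to0$ by \eqref{Z}. By Lemma \ref{nondeg}, $\psi_\infty=w_\infty$ is a combination of the $\Psi^j$. The second component of $\mathcal L$ gives $\int U^{q_0-1}\psi_\infty Z^l=0$ for all $l$. Hence $\psi_\infty=0$.

Thus $\bc\to0$, and $w\to0$ uniformly on $B(y_i,M)$ for all $i$ and $M$. Outside these balls, $|w|/\omega\le C\sup_{r\ge M}r^\theta U(r)$ by \eqref{linbd}. This is small for large $M$ because $\theta<\gamma$. So $\|w\|_*\to0$ and $\|\psi\|_*\to0$, a contradiction.
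\end{proof}

\subsection{Nonlinear Problem}

\begin{Lem}\label{error}
The error $E=\bar u-T(\bar u)$ satisfies $|E|\le C\min\{\e,\sum_jU_j\}$. Moreover $\int a_\e\bar u^qZ_i^l=O(\delta)$. In particular, $\|\mathcal S(\bar u,0)\|\to0$.
\end{Lem}

\begin{proof}
By \eqref{T2}, $|E|\le C\sum_jU_j$. By \eqref{L1} this is $O(\e)$ outside $\bigcup_iB_i$. Let $y\in B_i$. We have $|U_i^{q_0/q}-U_i|\le C\e$, and $U_i\le C\e$ where $\chi_i\ne1$. So $\bar u(y)=U_i(y)+O(\e)$.

Now compare $T(\bar u)=K(W^p)$ with $U_i=\Gamma*V_i^{p_0}$ at $y$. In both integrals, the complement of $B_i$ contributes at most
\[
C\sum_{j\ne i}U_j(y)+C\int_{\R^n\setminus B_i}\Gamma(y-z)V_i^{p_0}dz\le C\e+CL^{2-(n-2)p_0}\le C\e .
\]
For $z\in B_i$, \eqref{K2} and \eqref{W3} give
\begin{gather*}
|K(y,z)-\Gamma(y-z)|\le C\e\Gamma(y-z)+CL^{2-n},\\
|W^p-V_i^{p_0}|\le C\big(\e\log(1+\rho_i)+(\rho_i/L)^{n-2}\big)V_i^{p_0}.
\end{gather*}
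The function $\Gamma*(V_i^{p_0}\log(1+\rho_i))$ is bounded, since $(n-2)p_0>2$. Furthermore,
\[
\int_{B_i}|y-z|^{2-n}\rho_i^{n-2}V_i^{p_0}\,dz\le C\int_{B(y_i,L)}V_i^{p_0}.
\]
This is clear for the part where $|y-z|\ge\rho_i(z)/2$. On the remaining part $\rho_i(z)\asymp\rho_i(y)$, and the integral is at most $C\rho_i(y)^nV_i(y)^{p_0}\le C\int_{B(y_i,\rho_i(y))}V_i^{p_0}$. By \eqref{L2} we conclude that $E(y)=O(\e)$.

The second assertion follows from $\int U_i^{q_0}Z_i^l=0$ and $|\nabla a_\e|\le C\delta$. Finally, $\|E\|_*\le C\e M^\theta+C\sup_{r\geq M}r^\theta U(r)$ for every $M\geq1$. So $\|E\|_*\to0$.
\end{proof}

\begin{Lem}\label{red}
For small $\e$ there is a $C^1$ map $\Xi\mapsto(u_\Xi,\bc_\Xi)$ on $\mathcal P_\e$ such that
\[
\mathcal S(u_\Xi,\bc_\Xi)=0,\qquad\|u_\Xi-\bar u\|_*+|\bc_\Xi|=o(1),\qquad I_\e(u_\Xi)=I_\e(\bar u)+o(\e).
\]
\end{Lem}

\begin{proof}
For $\tau\in[0,1]$ consider the equation
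\begin{equation}\label{path}
\mathcal S(u,\bc)=(1-\tau)\mathcal S(\bar u,0).
\end{equation}
By Lemma \ref{T}, $\|\mathcal S'(u,\bc)-\mathcal L\|\le C\|u-\bar u\|_*^\vartheta$. Hence the map
\[
(u,\bc)\mapsto(u,\bc)-\mathcal L^{-1}\big(\mathcal S(u,\bc)-(1-\tau)\mathcal S(\bar u,0)\big)
\]
is $\frac12$-Lipschitz on a ball of fixed radius about $(\bar u,0)$. It moves the center by $o(1)$. So \eqref{path} has a unique solution $(u_\tau,\bc_\tau)$ in this ball, at distance $o(1)$ from the center, and $u_0=\bar u$. The operator $\mathcal S'$ is uniformly invertible on the ball. By the implicit function theorem, the solution is $C^1$ in $(\tau,\Xi)$ and $\|\partial_\tau u_\tau\|_*=o(1)$. Here we use that $\mathcal S$ depends on $\Xi$ only through the smooth functions $Z_i^l$; differentiability in $\Xi$ is needed, and claimed, only at $\tau=1$. Set $(u_\Xi,\bc_\Xi)=(u_1,\bc_1)$.

Let $\dot f=q|u_\tau|^{q-1}\partial_\tau u_\tau$. Then $\int|\dot f|\le o(1)\int\omega^q=o(1)$. By \eqref{dI}, \eqref{path} and Lemma \ref{error},
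\[
\frac d{d\tau}I_\e(u_\tau)=(1-\tau)\int a_\e E\dot f-\sum_{i,l}(\bc_\tau)_i^l\int a_\e\bar u^qZ_i^l=o(\e)+o(\delta)=o(\e).
\]
Integration in $\tau$ finishes the proof.
\end{proof}

\section{The Reduced Problem}

Define $J_\e(\Xi)=I_\e(u_\Xi)$. When convenient we use $y_i$ as a coordinate in place of $(\xi_i,t_i)$.

\begin{Prop}\label{crit}
For $(u,\bc)=(u_\Xi,\bc_\Xi)$ we have
\begin{equation}\label{dJ}
\nabla_{y_i}J_\e=\int a_\e f\,\nabla\zeta_i,\qquad\Lambda_i\partial_{\Lambda_i}J_\e=\int a_\e f\,(y-y_i)\cdot\nabla\zeta_i .
\end{equation}
If $\e$ is small and $\Xi$ is a critical point of $J_\e$, then $u=T(u)$.
\end{Prop}

\begin{proof}
Let $\partial$ be the derivative in one parameter. By \eqref{dI} and the constraints $\int a_\e fZ_j^l=0$,
\[
\partial J_\e=\sum_{j,l}c_j^l\int a_\e Z_j^l\,\partial f=-\sum_{j,l}c_j^l\int a_\e f\,\partial Z_j^l .
\]
This is \eqref{dJ}. Integration by parts and \eqref{Z} give
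\[
\int U^{q_0}\partial_jZ^l=-q_0\mathbf 1_{\{j=l\}},\qquad\int U^{q_0}\,y\cdot\nabla Z^l=-q_0\mathbf 1_{\{l=0\}}.
\]
On the support of $\zeta_i$ we have $a_\e f=a(\xi_i)U_i^{q_0}+o(1)$. So the right-hand sides of \eqref{dJ} arise from $(c_i^l)_l$ through a matrix that is $o(1)$-close to a uniformly invertible diagonal one. At a critical point, therefore, $\bc=0$.
\end{proof}

The next two propositions are proved in the appendices. They involve the function
\begin{equation}\label{F}
F(\xi,\Lambda,t)=\frac{2A_1}n\partial_\nu a(\xi)\,t+a(\xi)\Big[c_1+c_*\Big(\frac\Lambda t\Big)^\gamma-\sigma A_1\log\Lambda\Big],
\end{equation}
where $c_1$ depends only on $n,p_0,\alpha,\beta$. We write $s=(\Lambda,t)$.

\begin{Prop}\label{energy}
Uniformly on $\mathcal P_\e$,
\[
J_\e(\Xi)\le\sum_{i=1}^\kappa\Big[\frac{2A_1}na(\xi_i)+\e F(\xi_i,s_i)\Big]+o(\e).
\]
Equality holds along every sequence on which $|\xi_i-\xi_j|/\e\to\infty$ for all $i\ne j$.
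\end{Prop}

\begin{Prop}\label{grad}
Consider a convergent sequence whose limits $s_j$ lie in $(R^{-1},R)^2$.
\begin{enumerate}
\item[(i)] If $\mathcal C_i=\{i\}$, then $\nabla_{\xi_i}J_\e\to\frac{2A_1}n\nabla'a(\xi_i)$ and $\e^{-1}\nabla_{s_i}J_\e\to\nabla_sF(\xi_i,s_i)$.
\item[(ii)] If $\mathcal C_i\ne\{i\}$, then $\liminf\sum_{j\in\mathcal C_i}|\nabla_{\xi_j}J_\e|>0$.
\end{enumerate}
\end{Prop}

If $\partial_\nu a(\xi)>0$, then $F(\xi,\cdot)$ is strictly convex in $(\log\Lambda,\log t)$. Its only critical point is its minimum point
\[
s_*(\xi)=(\lambda_*t_*(\xi),t_*(\xi)).
\]
Put $F_*(\xi)=F(\xi,s_*(\xi))$ and $Q=[2/R,R/2]^2$. Choose $R$ and then $r>0$ so that
\[
\dist(s_*(\xi),\R^2\setminus Q)\ge3r\qquad\text{for all }\xi\in\textstyle\bigcup_i\overline\Sigma_i.
\]
Let
\[
\mathcal D=\prod_i(\overline\Sigma_i\times Q),\qquad\mathcal D_\e=\{\Xi\in\mathcal D:|\xi_i-\xi_j|\ge\e\text{ for }i\ne j\},\qquad \mathcal J=J_\e/\e.
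\]
The set $\mathcal D_\e$ is a compact subset of $\mathcal P_\e$. We give $(\partial\Omega\times\R^2)^\kappa$ the metric $\sum_i(\e^{-2}|d\xi_i|^2+|ds_i|^2)$. In this metric
\[
|\nabla\mathcal J|^2=\sum_i\big(|\nabla_{\xi_i}J_\e|^2+\e^{-2}|\nabla_{s_i}J_\e|^2\big).
\]

\begin{Lem}\label{PS}
If $\Xi\in\mathcal D_\e$ and $|\nabla\mathcal J(\Xi)|\to0$ along a sequence $\e\to0$, then \eqref{loc} holds. Moreover, each $\xi_i$ eventually stays in a compact subset of $\Sigma_i$.
\end{Lem}

\begin{proof}
Take any convergent subsequence. Proposition \ref{grad}(ii) gives $\mathcal C_i=\{i\}$ for all $i$. Part (i) then gives $\nabla'a(\xi_i)=0$ and $s_i=s_*(\xi_i)$ in the limit. By admissibility, the limit $\xi_i$ is not on $\partial\Sigma_i$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th1}}]
We first show that $J_\e$ has a critical point in $\mathcal D_\e$ for all small $\e$. Assume {\bf (A)}, and suppose that this fails along a sequence $\e\to0$.

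\smallskip
\emph{Step 1. A deformation.} On $(\partial\Omega\times\R^2)^\kappa$, let $\mathfrak b(\Xi)$ be the least of the numbers
\[
\e^{-1}\dist(\xi_i,\partial\Omega\setminus\Sigma_i),\qquad\dist(s_i,\R^2\setminus Q),\qquad\big(\e^{-1}|\xi_i-\xi_j|-1\big)_+\quad(i\ne j).
\]
This function is $2$-Lipschitz in our metric and vanishes outside $\mathcal D_\e$. By Lemma \ref{PS} there is $c_0>0$, independent of small $\e$, such that
\[
|\nabla\mathcal J|\ge c_0\quad\text{on }\mathcal D_\e\cap\{\mathfrak b\le2r\}.
\]
Since $\mathcal J$ has no critical point in $\mathcal D_\e$, there is a smooth vector field $Y$ with $|Y|\le1$ and $d\mathcal J(Y)\le-\frac12|\nabla\mathcal J|$ on $\mathcal D_\e$. Let $\eta_\tau$ be the flow of $\min\{1,\mathfrak b/r\}Y$. It fixes $\{\mathfrak b=0\}$ pointwise. So it preserves $\mathcal D$ and $\mathcal D_\e$ in both time directions. It does not increase $\mathcal J$.

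We claim that, for a sufficiently large time $\tau_\e$,
\begin{equation}\label{drop}
\mathfrak b(\eta_{\tau_\e}\Xi)\ge2r\quad\Longrightarrow\quad\mathcal J(\eta_{\tau_\e}\Xi)\le\mathcal J(\Xi)-c_0r/4 .
\end{equation}
If $\mathfrak b\ge r$ along the whole orbit, then $\mathcal J$ drops by at least $\frac12\tau_\e\min_{\mathcal D_\e}|\nabla\mathcal J|$. This exceeds $c_0r/4$ for large $\tau_\e$. Otherwise the orbit crosses $\{r\le\mathfrak b\le2r\}$. The crossing takes time at least $r/2$, and during it $\mathcal J$ decreases at rate at least $c_0/2$. This proves \eqref{drop}.

\smallskip
\emph{Step 2. The linking sets.} For each $i$ we choose a point $\tilde\xi_i\in\Sigma_i$, a compact set $\mathcal A_i\subset\overline\Sigma_i$ and a Lipschitz retraction $\pi_i:\overline\Sigma_i\to\mathcal A_i$. Repeated sets are treated as being of maximum or saddle type, and they receive the same choices.
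\begin{itemize}
\item Minimum type: $\tilde\xi_i$ minimizes $F_*$ among the minimum points of $a$ in $\overline\Sigma_i$, and $\mathcal A_i=\{\tilde\xi_i\}$.
\item Maximum type: $\tilde\xi_i$ maximizes $F_*$ among the maximum points of $a$ in $\overline\Sigma_i$, and $\mathcal A_i=\overline\Sigma_i$.
\item Saddle type: $\tilde\xi_i=\varphi(0,0)$, $\mathcal A_i=\varphi(\overline{B^{n_1}}\times\{0\})$, and $\pi_i(\varphi(x',x''))=\varphi(x',0)$.
\end{itemize}
In every case $\nabla'a(\tilde\xi_i)=0$. Put
\[
h_i(\xi)=\frac{2A_1}{n\e}\big(a(\xi)-a(\tilde\xi_i)\big)+F_*(\xi)-F_*(\tilde\xi_i).
\]
On $\mathcal A_i$ we have $a\le a(\tilde\xi_i)$, and $F_*\le F_*(\tilde\xi_i)$ wherever equality holds. By compactness,
\begin{equation}\label{up}
\sup_{\mathcal A_i}h_i\le o(1).
\end{equation}
Next, for each fixed $M$,
\begin{equation}\label{low}
\inf\{h_i(\xi):\xi\in\overline\Sigma_i,\ |\pi_i(\xi)-\tilde\xi_i|\le M\e\}\ge-o(1).
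\end{equation}
For the minimum type this is the same compactness argument. For the maximum type it follows from $\nabla'a(\tilde\xi_i)=0$. For the saddle type, take a sequence $\xi=\varphi(x',x'')$ with $|x'|=O(\e)$ and $x''$ convergent. If $x''$ has a nonzero limit, then $h_i(\xi)\to+\infty$. If $x''\to0$, then $F_*(\xi)\to F_*(\tilde\xi_i)$ and
\[
a(\xi)\ge a(\varphi(0,x''))-o(|x'|)\ge a(\tilde\xi_i)-o(\e).
\]

By a diagonal argument, \eqref{low} still holds for some $M=M_\e\to\infty$ with $M_\e\e\to0$. If $\Sigma_i$ is repeated, then $\mathcal A_i$ has positive dimension. So we can choose $\hat\xi_i\in\mathcal A_i\cap\Sigma_i$ with
\[
|\hat\xi_i-\tilde\xi_i|\le M_\e\e,\qquad|\hat\xi_i-\hat\xi_j|/\e\to\infty\quad(i\ne j).
\]

\smallskip
\emph{Step 3. The contradiction.} Let $\mathcal A=\prod_i\mathcal A_i$. It is the closure of a relatively compact open set in a product of points, copies of $\partial\Omega$ and Euclidean spaces. At each boundary point of this open set, some $\xi_i$ lies on $\partial\Sigma_i$.

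Define $H_\tau:\mathcal A\to\mathcal A$ as follows. Send $(\xi_i)_i$ to $\Xi=(\xi_i,s_*(\xi_i))_i$, apply $\eta_\tau$, and then apply $\pi_i$ to the $i$-th boundary point. Then $H_0$ is the identity. Each $H_\tau$ is the identity on the boundary, because $\mathfrak b=0$ there. So the mod $2$ degree of $H_{\tau_\e}$ at $(\hat\xi_i)_i$ is one. Hence there is $\Xi$ of the above form such that $\Xi'=\eta_{\tau_\e}\Xi$ satisfies $\pi_i(\xi_i')=\hat\xi_i$ for all $i$.

Since the $\pi_i$ are Lipschitz, $|\xi_i'-\xi_j'|/\e\to\infty$ for $i\neq j$. So $\Xi'\in\mathcal D_\e$, and therefore $\Xi\in\mathcal D_\e$. Let $C_\e=\sum_i[\frac{2A_1}{n\e}a(\tilde\xi_i)+F_*(\tilde\xi_i)]$. Proposition \ref{energy} and \eqref{up} give
\[
C_\e+\sum_ih_i(\xi_i')+\sum_i\big[F(\xi_i',s_i')-F_*(\xi_i')\big]+o(1)=\mathcal J(\Xi')\le\mathcal J(\Xi)\le C_\e+o(1).
\]
The brackets are nonnegative, and $h_i(\xi_i')\ge-o(1)$ by \eqref{low}. Therefore
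\[
\mathcal J(\Xi)-\mathcal J(\Xi')\to0,\qquad h_i(\xi_i')\to0,\qquad s_i'-s_*(\xi_i')\to0 .
\]
Every limit point $\xi$ of $\xi_i'$ thus satisfies $a(\xi)=a(\tilde\xi_i)$ and $\pi_i(\xi)=\tilde\xi_i$. For each of the three types this forces $\xi\in\Sigma_i$. So $\mathfrak b(\Xi')\ge2r$ for small $\e$, which contradicts \eqref{drop}.

\smallskip
\emph{Step 4. Condition {\bf (B)}.} Now $\mathcal D_\e=\mathcal D$ for small $\e$. By Proposition \ref{grad}(i), the field $(\nabla_{\xi_i}J_\e,\e^{-1}\nabla_{s_i}J_\e)_i$ converges uniformly on $\mathcal D$ to
\[
\Big(\frac{2A_1}n\nabla'a(\xi_i),\nabla_sF(\xi_i,s_i)\Big)_i.
\]
Use logarithmic coordinates for $s$, in which $Q$ is a square and $F$ is strictly convex. Deform $\nabla_sF$ linearly to $s-s_*(\xi)$, and then to $s-s_0$, where $s_0$ is the center of $Q$. No zero appears on $\partial\mathcal D$. So the index of the field in $\mathcal D$ is the product of the indices of $\nabla'a$ in the $\Sigma_i$. It is nonzero, and $J_\e$ has a critical point in $\mathcal D$.

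\smallskip
\emph{Step 5. The profile.} By Proposition \ref{crit}, the critical point gives a solution \eqref{back} of \eqref{eqv}. Lemma \ref{PS} gives \eqref{loc}. By Lemma \ref{red}, \eqref{T1}, \eqref{W3} and elliptic estimates, $u-\sum_jU_j$ and $v-\sum_jV_j$ tend to zero in $C^1(B(y_i,M))$ for all $i$ and $M$. We also have $u\le C\sum_jU_j$ and $v\le C\sum_jV_j$. By \eqref{K1},
\[
|\nabla u|+\sum_j|\nabla U_j|\le C\sum_j|\cdot|^{1-n}*V_j^{p_0},\qquad|\nabla v|+\sum_j|\nabla V_j|\le C\sum_j|\cdot|^{1-n}*U_j^{q_0}.
\]
The Hardy-Littlewood-Sobolev inequality gives $|\cdot|^{1-n}*V^{p_0}\in L^{p^*}(\R^n)$ and $|\cdot|^{1-n}*U^{q_0}\in L^{q^*}(\R^n)$. So the complement of $\bigcup_iB(y_i,M)$ contributes uniformly little to the corresponding norms when $M$ is large. Hence $u-\sum_jU_j\to0$ in $L^{q_0+1}(\Omega_\e)$, and its gradient tends to zero in $L^{p^*}(\Omega_\e)$. The same holds for $v-\sum_jV_j$ with exponents $p_0+1$ and $q^*$.

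These norms are invariant under the scaling of the bubbles. The exponents in \eqref{back} differ from $\frac n{q_0+1}$ and $\frac n{p_0+1}$ by $O(\e)$, and $\delta^{O(\e)}\to1$. This proves \eqref{form}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th2}}]
Part (i) is Theorem \ref{th1} lifted to $D$.

The weight $a$ is smooth and has no critical point in the convex set $\{x^1,\dots,x^m>0\}$. So $\min_{\overline\Omega}a$ is attained only on $\partial\Omega$, and $\partial_\nu a>0$ at all minimum points. By Sard's theorem there is a regular value $c$ of $a|_{\partial\Omega}$ slightly above the minimum. Then $\{a<c\}\cap\partial\Omega$ is admissible and of minimum type. This proves (ii).

Let $O$ be a bounded component of $\R^n\setminus\overline\Omega$. It lies in the convex hull of $\overline\Omega$, and $\partial O$ is a union of components of $\partial\Omega$. The maximum of $a$ on $\overline O$ is attained only on $\partial O$. At the maximum points $\partial_\nu a>0$, because $\nu$ is the outer normal of $O$. For a regular value $c$ slightly below the maximum, $\{a>c\}\cap\partial O$ is admissible and of maximum type. Such a set, like any admissible set of maximum or saddle type, can be repeated $\kappa$ times in {\bf (A)}. Since $\int_\Omega v_{1,\e}^{q_0+1}\to\kappa A_1$, different values of $\kappa$ give different solutions for small $\e$. This proves (iii).
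\end{proof}

\appendix

\section{Energy expansion}

With $A_2$ as in \eqref{L3}, define
\begin{equation}\label{cstar}
c_*=\begin{cases}2^{2-n}bA_2&\text{if }p_0\ge\frac n{n-2},\\[2mm]
\displaystyle\frac{b^{p_0+1}}{p_0+1}\int_{\R^n}\Big[|z|^{(2-n)(p_0+1)}-\big(|z|^{2-n}-|z+2e_n|^{2-n}\big)_+^{p_0+1}\Big]dz&\text{if }p_0<\frac n{n-2}.\end{cases}
\end{equation}
The integrand is positive. It is $O(|z|^{-(n-2)p_0})$ near the origin and $O(|z|^{-(n-2)(p_0+1)})$ at infinity. So the integral is finite when $2<(n-2)p_0<n$.

\begin{Lem}\label{single}
For each $i$,
\[
\frac1{p+1}\int_{\Omega_\e}a_\e W_i^{p+1}=a(\xi_{i,\e})\Big[\frac1{p+1}\int_{\R^n}V_i^{p+1}-\e c_*\Big(\frac{\Lambda_i}{t_i}\Big)^\gamma\Big]+o(\e).
\]
\end{Lem}

\begin{proof}
By \eqref{W1} and \eqref{W2},
\[
\int_{\Omega_\e}\big|a_\e W_i^{p+1}-a(\xi_{i,\e})(PV_i)^{p+1}\big|\le C\int_{\Omega_\e}\delta\rho_iV_i^{p_0+1}.
\]
Since $\delta\rho_i=\e\rho_i/L$, the region $\rho_i\le ML$ contributes $o(\e)$ by dominated convergence. Since $\delta\rho_i\le C$, the rest contributes at most $CM^{2-(n-2)p_0}\e$ by \eqref{L2}. As $M$ is arbitrary, the right-hand side is $o(\e)$.

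It remains to show that, along every convergent sequence,
\[
\Theta_\e:=\frac1{\e(p+1)}\int_{\R^n}\big(V_i^{p+1}-(PV_i)^{p+1}\big)\to c_*(\Lambda_i/t_i)^\gamma .
\]

Let $p_0<\frac n{n-2}$. Substitute $y=y_i+Lz$ and factor out $L^{2-(n-2)p}=(1+o(1))\e$. By \eqref{W2}, the remaining integrand is at most $C\min\{|z|^{-(n-2)p},|z|^{-(n-2)(p+1)}\}$. By \eqref{W4} and dominated convergence,
\[
\Theta_\e\to\frac{\fm_i^{p_0+1}}{p_0+1}\int_{\R^n}\big(\Gamma^{p_0+1}-G_\HH(\cdot,0)_+^{p_0+1}\big)=c_*\Lambda_i^{\frac{n(p_0+1)}{q_0+1}}t_i^{-\gamma}.
\]
By \eqref{hyp}, $\frac{n(p_0+1)}{q_0+1}=\gamma$.

Let $p_0\ge\frac n{n-2}$, and fix a small $r>0$. By \eqref{L2}, the complement of $B(y_i,rL)$ contributes $o(1)$ to $\Theta_\e$. Inside this ball, \eqref{W2} and \eqref{W4} give
\[
\frac{V_i^{p+1}-(PV_i)^{p+1}}{p+1}=\big(1+O(r)+o(1)\big)\,b\Lambda_i^{\frac n{q_0+1}}(2t_i)^{2-n}L^{2-n}V_i^{p_0}.
\]
By \eqref{L3},
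\begin{equation}\label{mprime}
\e^{-1}L^{2-n}\int_{B(y_i,rL)}V_i^{p_0}\to\fm_i':=A_2\Lambda_i^{\frac n{p_0+1}}.
\end{equation}
Letting $\e\to0$ and then $r\to0$ gives $\Theta_\e\to c_*(\Lambda_i/t_i)^{n-2}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{energy}]
By Lemma \ref{red} it suffices to expand $I_\e(\bar u)$. Expanding $W^{p+1}$ at each point around the largest $W_i$ gives
\[
0\le W^{p+1}-\sum_iW_i^{p+1}\le C\sum_{i\ne j}W_i^pW_j\le C\sum_{i\ne j}V_i^{p_0}\,\Gamma(\cdot-y_j).
\]
The right-hand side has integral $C\sum_{i\ne j}U_i(y_j)$ over $\R^n$. By \eqref{L1}, this is $o(\e)$ when all $|\xi_i-\xi_j|/\e\to\infty$. So both assertions follow once we expand
\[
e_i:=\frac q{q+1}\int a_\e f_i^{\frac{q+1}q}-\frac1{p+1}\int a_\e W_i^{p+1}.
\]
Where $\chi_i\neq1$ we have $U_i^{q_0/q}\le C\e$, and the integral of $U_i^{q_0}$ over that region is $o(1)$. Also $|a_\e-a(\xi_{i,\e})|\le C\delta\rho_i$ and $\delta=o(\e)$. Together with Lemma \ref{single} and scaling, this gives
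\[
\frac{e_i}{a(\xi_{i,\e})}=\frac q{q+1}\Lambda_i^{-\frac{n\beta\e}{q(q_0+1)}}\int_{\R^n}U^{\frac{q_0(q+1)}q}-\frac{\Lambda_i^{\frac{n\alpha\e}{p_0+1}}}{p+1}\int_{\R^n}V^{p+1}-\e c_*\Big(\frac{\Lambda_i}{t_i}\Big)^\gamma+o(\e).
\]
By Lemma \ref{asym}, both integrals are smooth functions of $\e$ near $0$, with value $A_1$ at $0$. Since $\frac{q_0}{q_0+1}-\frac1{p_0+1}=\frac2n$, the first two terms together equal
\[
\frac{2A_1}n+\e\,(c_1-\sigma A_1\log\Lambda_i)+O(\e^2)
\]
for a constant $c_1$. Finally, $a(\xi_{i,\e})=a(\xi_i)+\e t_i\partial_\nu a(\xi_i)+O(\e^2)$. Thus $e_i=\frac{2A_1}na(\xi_i)+\e F(\xi_i,s_i)+o(\e)$.
\end{proof}

\section{Gradient expansion}

Fix a convergent sequence and an index $i$. Let $u=u_\Xi$ and $\hat u=T(u)=u-\sum_j\zeta_j$. Then
\begin{equation}\label{sys}
-\dv(a_\e\nabla\hat u)=a_\e v^p,\qquad-\dv(a_\e\nabla v)=a_\e f .
\end{equation}
On $\HH$ define $\cV_j=\fm_jG_\HH(\cdot,z_j)$ and, with $\fm_j'$ as in \eqref{mprime},
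\[
\cV=\sum_{j\in\mathcal C_i}\cV_j,\qquad\cU=\int_\HH G_\HH(\cdot,w)\,d\mu(w),\qquad
\mu=\begin{cases}\cV^{p_0}dw&\text{if }\iota=1,\\ \sum_{j\in\mathcal C_i}\fm_j'\,\mathrm{Dirac}_{z_j}&\text{if }\iota=0.\end{cases}
\]

\begin{Lem}\label{limits}
We have $(\hat u,v)(y_i+\cdot)\to(U_{0,\Lambda_i},V_{0,\Lambda_i})$ in $C^1_{loc}(\R^n)$, and
\begin{equation}\label{dom}
|\nabla\hat u||\nabla v|+v^{p+1}+|u|^{q+1}\le C\rho_i^{-n-\theta}\qquad\text{in }B_i .
\end{equation}
Moreover, $(\e^{-1}\hat u,L^{n-2}v)(y_i+Lz)\to(\cU,\cV)(z)$ in $C^1_{loc}(\{0<|z|<4\varrho\})$.
\end{Lem}

\begin{proof}
The first assertion follows from Lemma \ref{red}, \eqref{T1}, \eqref{W3} and elliptic estimates. In $B(y_i,4\varrho L)$ we have
\[
|u|+\hat u\le C\rho_i^{-\theta},\qquad v^p\le C\rho_i^{-\theta-2},\qquad v\le C\rho_i^{2-n},\qquad|f|\le C\rho_i^{-n-1}.
\]
Interior estimates on balls of radius $\rho_i/4$ give $|\nabla\hat u|\le C\rho_i^{-\theta-1}$ and $|\nabla v|\le C\rho_i^{1-n}$ in $B_i$. This proves \eqref{dom}.

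Consider the last assertion. By \eqref{L1}, \eqref{L2} and \eqref{T2}, the rescaled functions and the right-hand sides of their equations are locally bounded in $\{0<|z|<4\varrho\}$. So pointwise convergence suffices.

By \eqref{T1}, $v=(1+o(1))W$. Apply \eqref{W2} and \eqref{W4} to $W_j$ for $j\in\mathcal C_i$, and use $W_j\le CV_j$ for $j\notin\mathcal C_i$. This gives $L^{n-2}v(y_i+Lz)\to\cV(z)$ for all $z\in\HH$ other than the $z_j$.

Next, put $\mu_\e(w)=\e^{-1}L^2v^p(y_i+Lw)$. Then
\[
\e^{-1}\hat u(y_i+Lz)=\int L^{n-2}K(y_i+Lz,y_i+Lw)\,\mu_\e(w)\,dw .
\]
The kernel is at most $C\Gamma(z-w)$, and it converges to $G_\HH$ by Lemma \ref{green}. We have $\mu_\e\le C\sum_j\mu_{j,\e}$, where
\[
\mu_{j,\e}(w)=\e^{-1}L^2V_j^{p_0}(y_i+Lw)\le C(\iota+o(1))\Big|w-\frac{y_j-y_i}L\Big|^{-(n-2)p_0}.
\]
For $j\notin\mathcal C_i$, \eqref{L1} gives $\Gamma*\mu_{j,\e}(z)=\e^{-1}U_j(y_i+Lz)\to0$. So for large $M$ the region $|w|>M$ contributes at most $CM^{2-(n-2)p_0}+o(1)$.

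Now consider the region $|w|\le M$. If $\iota=1$, then $\mu_\e\to\cV^{p_0}$ almost everywhere in $\HH$. The integrands are uniformly integrable because $(n-2)p_0<n$, so Vitali's theorem applies. If $\iota=0$, then $\mu_\e\to0$ uniformly away from the $z_j$. By \eqref{W3} and \eqref{mprime}, the ball of small radius $r$ about $(y_j-y_i)/L$ has $\mu_\e$-mass $\fm_j'+O(r^{n-2})+o(1)$. In both cases the limit is $\cU(z)$.
\end{proof}

For a vector field $\mathsf X$ on $\R^n$ define
\[
\mathcal Q(\mathsf X)=\int\Big[(\mathsf X\cdot\nabla\chi)\Big(\nabla\cU\cdot\nabla\cV-\frac{\iota\,\cV^{p_0+1}}{p_0+1}\Big)-(\nabla\chi\cdot\nabla\cV)(\mathsf X\cdot\nabla\cU)-(\nabla\chi\cdot\nabla\cU)(\mathsf X\cdot\nabla\cV)\Big]dz .
\]

\begin{Lem}\label{poho}
For every $e\in\R^n$,
\begin{align}
\delta^{-1}e\cdot\nabla_{y_i}J_\e&\to\frac{2A_1}n\partial_ea(\xi_i)+a(\xi_i)\mathcal Q(e),\label{P1}\\
\e^{-1}\Lambda_i\partial_{\Lambda_i}J_\e&\to a(\xi_i)\Big[-\sigma A_1+\mathcal Q(z)-n\int\nabla\chi\cdot\Big(\frac{\cV\nabla\cU}{p_0+1}+\frac{\cU\nabla\cV}{q_0+1}\Big)\Big].\label{P2}
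\end{align}
\end{Lem}

\begin{proof}
Let $Y$ be a smooth vector field supported in $B_i$, and let
\[
\mathcal E=\nabla\hat u\cdot\nabla v-\frac{v^{p+1}}{p+1}-\frac{|u|^{q+1}}{q+1}.
\]
The functions $\hat u$ and $v$ belong to $W^{2,s}$ for all finite $s$. Test the equations \eqref{sys} with $Y\cdot\nabla v$ and $Y\cdot\nabla\hat u$ respectively, add, and use $\hat u=u-\zeta_i$ in $B_i$. This gives
\begin{equation}\label{Pid}
\int a_\e f\,Y\cdot\nabla\zeta_i=\int\dv(a_\e Y)\,\mathcal E-\sum_{j,l}\int a_\e\,\partial_jY_l\,(\partial_jv\,\partial_l\hat u+\partial_j\hat u\,\partial_lv).
\end{equation}
We take $Y=\chi_ie$ and $Y=\chi_i\,(y-y_i)$. By \eqref{dJ}, the left-hand side is then $e\cdot\nabla_{y_i}J_\e$ and $\Lambda_i\partial_{\Lambda_i}J_\e$, respectively.

On the support of $\nabla\chi_i$ we have $u=\hat u=O(\e)$, so $|u|^{q+1}\le C\e L^{-n-1}$. By Lemma \ref{limits} and \eqref{L2}, the terms of \eqref{Pid} that contain $\nabla\chi_i$ add up to $\delta\,(a(\xi_i)\mathcal Q(e)+o(1))$ in the first case. In the second case they add up to $\e\,(a(\xi_i)\mathcal Q(z)+o(1))$.

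For $Y=\chi_ie$, the only other term is $\int\chi_i\,\partial_ea_\e\,\mathcal E$. By \eqref{dom}, dominated convergence and $\int\nabla U\cdot\nabla V=A_1$, it equals $\delta\,(\frac{2A_1}n\partial_ea(\xi_i)+o(1))$. This proves \eqref{P1}.

For $Y=\chi_i\,(y-y_i)$, the term containing $\nabla a_\e$ is bounded by $C\e\int_{B_i}(\rho_i/L)\rho_i^{-n-\theta}=o(\e)$. The remaining term is
\begin{equation}\label{rest}
\int a_\e\chi_i\Big[(n-2)\nabla\hat u\cdot\nabla v-\frac{n\,v^{p+1}}{p+1}-\frac{n|u|^{q+1}}{q+1}\Big].
\end{equation}
Test \eqref{sys} with $\chi_iv$ and $\chi_i\hat u$, and use the constraint $\int a_\e f\zeta_i=0$. We get
\begin{align*}
\int a_\e\chi_iv^{p+1}&=\int a_\e\chi_i\nabla\hat u\cdot\nabla v+\int a_\e v\,\nabla\chi_i\cdot\nabla\hat u,\\
\int a_\e\chi_i|u|^{q+1}&=\int a_\e\chi_i\nabla\hat u\cdot\nabla v+\int a_\e\hat u\,\nabla\chi_i\cdot\nabla v .
\end{align*}
Insert these identities in \eqref{rest}. The integral $\int a_\e\chi_i\nabla\hat u\cdot\nabla v$ tends to $a(\xi_i)A_1$, and its coefficient is $-\sigma\e+O(\e^2)$. By Lemma \ref{limits}, the other two integrals give the last term of \eqref{P2}.
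\end{proof}

The next lemma expresses the attraction between positive bubbles.

\begin{Lem}\label{attract}
Let $\mathcal C_i\ne\{i\}$. Let $e\perp\nu(\xi_i)$ be a unit vector with $z_j\cdot e<0$ for all $j\in\mathcal C_i\setminus\{i\}$. Then $\mathcal Q(e)>0$.
\end{Lem}

\begin{proof}
By its explicit formula, $G_\HH(z,w)$ is a strictly decreasing function of $|(z-w)\cdot e|$ when the components of $z$ and $w$ orthogonal to $e$ are fixed. Its $z$-derivative in the direction $e$ has the sign of $(w-z)\cdot e$.

Let $\phi=\partial_e\cV_i-\chi\,\partial_e\cV$. The singularities at $0$ cancel, so $\phi$ is smooth in $\overline\HH$. It vanishes at infinity. It also vanishes on $\partial\HH$, because $e$ is tangential. The function
\[
-\Delta\phi=\Delta\chi\,\partial_e\cV+2\nabla\chi\cdot\nabla\partial_e\cV
\]
is supported in $\{\varrho\le|z|\le2\varrho\}$, where $\cV$ is harmonic. In $\mathcal Q(e)$, integrate by parts to remove the derivative from $\cU$. The terms containing $\cU$ become $\int\cU(-\Delta\phi)=\int\phi\,d\mu$. Thus
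\[
\mathcal Q(e)=\int\phi\,d\mu-\frac\iota{p_0+1}\int\partial_e\chi\,\cV^{p_0+1}.
\]

If $\iota=0$, it is enough to note that $\phi(0)=-\sum_{j\ne i}\partial_e\cV_j(0)>0$ and that $\phi(z_j)=\partial_e\cV_i(z_j)>0$ for $j\ne i$.

If $\iota=1$, then
\[
\mathcal Q(e)=\lim_{r\to0}\int_{\HH\setminus B(0,r)}\Big[\cV^{p_0}\partial_e\cV_i-\frac{\partial_e(\chi\cV^{p_0+1})}{p_0+1}\Big].
\]
The second term integrates to a multiple of $\int_{|z|=r}\cV^{p_0+1}\,e\cdot z/r$. Near $0$, $\cV$ is $\fm_i\Gamma$ plus a smooth function. So the oscillation of $\cV^{p_0+1}$ on $\{|z|=r\}$ is $O(r^{1-(n-2)p_0})$. The surface integral is therefore $O(r^{n-(n-2)p_0})$, which tends to $0$.

Let $z^*=z-2(z\cdot e)e$. The function $\cV_i$ is even under this reflection, and $\partial_e\cV_i$ is odd. Hence
\[
\mathcal Q(e)=\lim_{r\to0}\int_{\{z\in\HH:\ z\cdot e<0,\ |z|>r\}}\big(\cV(z)^{p_0}-\cV(z^*)^{p_0}\big)\,\partial_e\cV_i(z)\,dz .
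\]
For $z\cdot e<0$ we have $\partial_e\cV_i(z)>0$, and $\cV_j(z)>\cV_j(z^*)$ for $j\ne i$. The integrand is positive, so $\mathcal Q(e)>0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{grad}]
Recall that $\delta y_i=\xi_i+\e t_i\nu(\xi_i)$, and that $\delta^{-1}\nabla_{y_i}J_\e$ is bounded by \eqref{P1}. So $\e^{-1}\partial_{t_i}J_\e$ is the normal component of $\delta^{-1}\nabla_{y_i}J_\e$, and $\nabla_{\xi_i}J_\e$ is its tangential component up to $O(\e)$.

(i) For tangential $e$, both $\cU$ and $\cV$ are even under $z\mapsto z^*$. So $\mathcal Q(e)=0$, which gives the first limit.

By Lemma \ref{poho}, $\e^{-1}\nabla_{s_i}J_\e$ converges to a vector $\mathcal G(\xi_i,s_i)$. This vector depends only on the limit $(\xi_i,s_i)$, and not on $\kappa$ or on the sequence. To identify it, take $\kappa=1$ and fix $\xi$. By Proposition \ref{energy}, the $C^1$ functions
\[
s\mapsto\e^{-1}\Big(J_\e(\xi,s)-\frac{2A_1}na(\xi)\Big)
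\]
converge to $F(\xi,\cdot)$. Their gradients converge to $\mathcal G(\xi,\cdot)$ along every convergent sequence of points, hence locally uniformly. Therefore $\mathcal G=\nabla_sF$.

(ii) All $\xi_j$ with $j\in\mathcal C_i$ have the same limit $\xi$. Since $|\xi_j-\xi_l|>\e/2$ for $j\neq l$, the points $z_j$ have distinct tangential components. Choose a tangential unit vector $e$ for which the numbers $z_j\cdot e$ are distinct. Let $j_+$ and $j_-$ be the indices of the largest and the smallest. Apply \eqref{P1} and Lemma \ref{attract} to $(j_+,e)$ and to $(j_-,-e)$. This gives
\[
\lim e\cdot\nabla_{\xi_{j_+}}J_\e>\frac{2A_1}n\partial_ea(\xi)>\lim e\cdot\nabla_{\xi_{j_-}}J_\e .
\]
So the two limits cannot both vanish.
\end{proof}

\end{document}
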